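# Finite groups whose loop space homology has transcendental Poincaré series

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$, let $\Omega_G$ be the loop space of the $p$-completion of $BG$. For every sufficiently large prime $p$ there is a $G$ for which $H_*(\Omega_G;\mathbb F_p)$ has transcendental Poincaré series. For every prime $p$ there is a $G$ for which this algebra is not finitely generated. We also obtain finite quandles whose mod $p$ rack homology has transcendental Poincaré series.

## 1. Introduction

Serre asked whether the loop space homology of a simply connected finite complex has rational Poincaré series. Anick [An] showed that it need not. Lemaire [Le] had already shown that it need not be finitely generated. Similar examples exist for local rings [Ro, An], and Roos and Sturmfels [RS] found a non-normal toric ring with irrational series.

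We consider the same two questions for finite groups, where one cannot attach cells or impose relations at will. Put
$$\Omega_G=\Omega(BG^\wedge_p),\qquad P_G(t)=\sum_j\dim H_j(\Omega_G;\mathbb F_p)\,t^j .$$
The algebra $H_*(\Omega_G;\mathbb F_p)$ is the Koszul dual of the cochains of $G$. The cohomology of $G$ is always finitely generated, with rational Poincaré series. Is the same true of this dual?

**Previous results.** The study of $\Omega_G$ was begun by Cohen and Levi [CL, L1]. Levi [L1, L2] found a dichotomy between polynomial and at least semi-exponential growth of its homology. Benson [B1] gave a representation-theoretic model. There are computations for cyclic Sylow subgroups [BG] and for tame representation type [B2], and a structure theory for complete intersection groups [BGS, Gr]. Every computed example that I know is finitely generated with rational series. To my knowledge both questions were open at every prime.

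**Theorem A.** *There is a constant $p_0$ such that for every prime $p>p_0$ some finite group $G$ has $P_G(t)$ transcendental over $\mathbb Q(t)$. One can take $G=V\rtimes K$, with $V$ an abelian $p$-group and $K$ abelian of exponent dividing $p-1$. For infinitely many $p$, one can take $V$ elementary abelian.*

**Theorem B.** *For every prime $p$ there is a finite metabelian group $G$ such that the algebra $H_*(\Omega_G;\mathbb F_p)$ is not finitely generated.*

The homology of a quandle is known to have a rational generating function for Alexander quandles of prime order [Cl, N1], and for connected regular cyclic Alexander quandles and the tetrahedral quandle [N2]. Rationality fails in general.

**Theorem C.** *For $G=V\rtimes K$ as in Theorem A, let $X=V\times K$ be the quandle with $(v,\kappa)*(v',\kappa')=(\kappa'v+(1-\kappa')v',\kappa)$. Its mod $p$ rack homology has transcendental Poincaré series.*

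I do not prove transcendence for $p\le p_0$. The proof of Theorem A gives a finite list of groups, at least one of which has transcendental series.

**Method.** Mochizuki [Mo] computes quandle cohomology by writing cochains as polynomials and splitting the complex by degree. Only degrees $d$ with $\omega^d=1$ contribute, and the answer is governed by the digits of the exponents. We use this idea in reverse. We choose the congruences on the degrees so that the arithmetic of digits encodes a prescribed module.

Several other ideas are borrowed. Using an internal grading to exclude higher products follows [BG, B2]. Using trivial extensions follows [Gu, Ro]. Transporting Hilbert series between classes of algebras is in the spirit of [AG]. The underlying irrational series is essentially that of Shearer and Kobayashi [Sh, Ko].

## 2. Two lemmas

In this section algebras over a field $k$ are positively graded or multigraded by weights, with weight-zero part $k$ and finite-dimensional weight spaces. For a graded-commutative algebra $A$ and a graded module $N$, put
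$$P^A_N=\sum_j h^j\,\mathrm{Hilb}\,\mathrm{Tor}^A_j(k,N),\qquad P^A=P^A_k,\qquad \langle N\rangle_A=P^A_N/P^A .$$

**Lemma 1** (cf. [He, Gu]). *Let $A\to A_0$ be a retraction onto a subalgebra, with kernel $I$, and let $N$ be an $A_0$-module. Then*
$$\langle N\rangle_A=\langle N\rangle_{A_0},\qquad \frac1{P^A}=\frac1{P^{A_0}}-h\langle I\rangle_A .$$
*In particular, a trivial extension satisfies $1/P^{A_0\ltimes N}=1/P^{A_0}-h\langle N\rangle_{A_0}$.*

*Proof.* Let $F\to A_0$ be the bar resolution over $A$, with its shuffle product. The composite $A_0\to A\to F$ is a quasi-isomorphism, so
$$k\otimes^L_AN\simeq(k\otimes_AF)\otimes^L_FN\simeq(k\otimes_AF)\otimes^L_{A_0}N .$$
Here $A_0$ acts on $k\otimes_AF$ through its augmentation. Hence $P^A_N=P^A_{A_0}P^{A_0}_N$. Dividing by the case $N=k$ gives the first formula. For the second, divide $P^A_{A_0}=1+hP^A_I$ by $P^A$. ∎

For a dg algebra $C$ write $E(C)=\mathrm{Ext}_C(k,k)$. If $C'$ is a retract of $C$, then $E(C')$ is a quotient algebra of $E(C)$.

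**Lemma 2.** *Let $C$ be free as a module over a central polynomial subalgebra $Q=k[z_1,\dots,z_n]$ of even cocycles. Put $\bar C=C/(z_1,\dots,z_n)$. Suppose that $E(C)\to E(Q)$ is onto. Then $E(C)$ is a free left $E(\bar C)$-module on lifts of a basis of the exterior algebra $E(Q)$. If $E(C)$ is finitely generated, so is $E(\bar C)$.*

*Proof.* A semifree resolution $F$ of $k$ over $C$ is also one over $Q$. So $\bar F=F/(z)F$ is a semifree $\bar C$-module with homology $\mathrm{Tor}^Q(k,k)$. We have $\mathrm{Hom}_C(F,k)=\mathrm{Hom}_{\bar C}(\bar F,k)$. Lifts of a basis of $E(Q)$ therefore define a $\bar C$-linear quasi-isomorphism from $\bar F$ to a finite sum of shifts of $k$. This proves freeness.

Choose such a basis $\{v_i\}$ containing $1$, and finitely many algebra generators $x_j$ of $E(C)$. Let $E'\subset E(\bar C)$ be the subalgebra generated by the coefficients of all $v_ix_j$ in this basis. Then $\bigoplus E'v_i$ is a right ideal containing $1$, so it equals $E(C)$. Hence $E'=E(\bar C)$. ∎

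## 3. From codes to groups

Fix $\ell\ge2$. A *code* will mean a subgroup $\Gamma\subset(\mathbb Z/\ell)^n$ in which no element has exactly one nonzero coordinate. Put
$$M=\{\alpha\in\mathbb N^n:\alpha\bmod\ell\in\Gamma\},\qquad k[M]\subset k[y_1,\dots,y_n],\qquad B=k[M]/(y_1^\ell,\dots,y_n^\ell).$$
Represent residues by *digits* $0,\dots,\ell-1$. The algebra $B$ has a basis $[\gamma]$, $\gamma\in\Gamma$, and the $\mathbb N^n$-degree of $[\gamma]$ is its vector of digits. The product $[\gamma][\gamma']$ is $[\gamma+\gamma']$ if the addition has no carry in any coordinate, and is $0$ otherwise. We record $\mathbb N^n$-degrees by monomials $Y^\alpha$.

Let $p\nmid\ell$, and let $q$ be a power of $p$ with $q\equiv1\pmod\ell$ and $q>2\ell n$. Put $\mathcal O=\mathbb Z_p[\mu_\ell]/(q)$ and $k=\mathcal O/p=\mathbb F_{p^f}$. Define
$$V=\mathcal O^n,\qquad K=\Big\{\kappa\in\mu_\ell^n:\prod\kappa_i^{\gamma_i}=1\text{ for all }\gamma\in\Gamma\Big\},\qquad G=V\rtimes K .$$
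Finally, define a linear specialization of series in $h$ and $Y$ by
$$\mathrm{sp}(h^jY^\alpha)=t^{2|\alpha|-j}\rho^{\,|\mathrm{supp}\,\alpha|},\qquad \rho=\frac{1+t^{-1}}{1-t^{2\ell-2}} .$$
All series to which we apply it have $j\le|\alpha|$, so the result lies in $\mathbb Q((t))$.

**Proposition 3.**

(a) *If $H_*(\Omega_G;\mathbb F_p)$ is finitely generated, so is $E(B)$.*

(b) *If $\ell$ divides $p-1$, then*
$$\frac1{P_G(t)}=\left(\frac{1-t^{2\ell-2}}{1+t^{2\ell-1}}\right)^{n}\mathrm{sp}\!\left(\frac1{P^B}\right).$$

For $n=1$ and $\Gamma=0$, this recovers the known series for cyclic Sylow subgroups.

*Proof.* **Step 1: polynomial cochains.** Lift an eigenbasis of $J/J^2$ to eigenvectors in the augmentation ideal $J$ of $kV$. This gives
$$kV=k[x_{ij}]/(x_{ij}^q),\qquad \kappa\cdot x_{ij}=\kappa_i^{p^j}x_{ij}\qquad(1\le i\le n,\ 0\le j<f).$$
The character $\kappa\mapsto\kappa^\alpha$ of $K$ is trivial exactly when $\alpha\bmod \ell\in\Gamma$. So no $x_{ij}$ is invariant, and $H^1(G;k)=0$. Thus $BG^\wedge_p$ is simply connected. The Eilenberg–Moore theorem gives an algebra isomorphism $H_*(\Omega_G;k)\cong E(C^*(G;k))$; see [DGI] or [B2, Chapter 1]. Since $p\nmid|K|$, there are quasi-isomorphisms
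$$C^*(G;k)\leftarrow C^*(G;k)^K\to C^*(V;k)^K .$$

The normalized cochains of $V$ are the cobar construction on the dual of $kV$. The dual shuffle map is a weight-preserving quasi-isomorphism of dg algebras from these cochains to the tensor product of the cobar constructions for the factors $k[x]/(x^q)$.

The cobar construction for one factor is $k\langle g_1,\dots,g_{q-1}\rangle$. Here $g_j$ has degree $1$ and weight $j$, and $dg_j=\sum_{0<i<j}g_ig_{j-i}$. (For the group $\mathbb Z/q$, the cochain $g_j$ is the polynomial function $-\binom{\cdot}{j}$.) Enlarge it to
$$L=k[y]\otimes k\langle g_1,g_2,\dots\rangle,\qquad dg_j=\sum_{0<i<j}g_ig_{j-i}-\delta_{jq}\,y,$$
where $y$ is a central cocycle of degree $2$ and weight $q$. Centrality of $y$ gives $d^2=0$.

The quotient $L/(y)$ computes $\mathrm{Ext}_{k[x]}(k,k)=k\oplus kg_1$, and both basis classes lift to $L$. Hence $H(L)=k[y]\otimes\bigwedge(u)$, with $u=[g_1]$. The inclusion of $k\langle g_1,\dots,g_{q-1}\rangle$ in $L$ hits $u$ and $[y]=[\sum g_ig_{q-i}]$. Both cohomologies are one-dimensional in each degree, so the inclusion is a quasi-isomorphism.

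Let $C\subset L^{\otimes n}$ be the part with weights in $M$. If $f=1$, we have shown that $C$ is quasi-isomorphic to $C^*(G;k)$. In general $C$ is a retract of the model $(L^{\otimes nf})^K$: apply the augmentation to the factors with $j\ne0$. Since $q\equiv1\pmod\ell$, the algebra $R=H(C)$ has basis
$$y^{\alpha-\beta}u^\beta\qquad(\alpha\in M,\ \beta\in\{0,1\}^n,\ \beta\le\alpha),$$
in degrees $2|\alpha|-|\beta|$. In particular $R^1=0$.

**Step 2: removing higher products.** Put $z_i=y_i^\ell$. Each of $C$, $R$ and $k[M]$ is free over $Q=k[z_1,\dots,z_n]$. We check that Lemma 2 applies to all three.

It suffices to hit the exterior generators of $E(Q)$. By weights, this amounts to showing that each bar class $[z_i]$ is nonzero in Tor. The reduced cohomology with weights on the $i$th axis lies in degrees at least $2\ell-1$. So, in the bar spectral sequence, classes of length at least two with such weights have total degree at least $4\ell-4$. A class hitting $[z_i]$ would have total degree $2\ell-2$, so none exists.

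By freeness, $H(\bar C)=\bar R=R/(z)$. This vanishes in degrees above $n(2\ell-1)<q$. By Kadeishvili's theorem, in the graded form stated in [B2, Chapter 1], $\bar C$ has a minimal $A_\infty$-model on $\bar R$ with weight-preserving operations $m_j$ of degree $2-j$. Apply $m_j$, $j\ge3$, to nonconstant monomials.

- If $j\ge q$, the output has degree at least $j+2>q$, so it is zero.
- If $j<q$, the total exponent of each $u_i$ in the inputs is less than $q$. The weight then forces the $y$-exponents and $u$-exponents of the output to be the sums of those of the inputs. The degree would be additive, so again the output is zero.

Thus $E(\bar C)\cong E(\bar R)$. The algebra $B$ is a retract of $\bar R$, by setting the $u_i$ to zero. Finite generation therefore passes successively from $H_*(\Omega_G;k)$ to $E(C)$, $E(\bar C)$ and $E(B)$. This proves (a).

For $f=1$, Lemma 2 also shows that $P_G$ is the Poincaré series of $E(R)$ in total degree.

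**Step 3: removing the exterior variables.** Record $y^{\alpha-\beta}u^\beta$ by $Y^\alpha\theta^{|\beta|}$. Then $P_G$ is $P^R$ evaluated at $h=\theta=t^{-1}$ and $Y_i=t^2$.

Let $R_i\subset R$ be spanned by the monomials not involving $u_{i+1},\dots,u_n$. Let $I\subset R_{i-1}$ be spanned by the monomials with $\alpha_i>0$. Then $R_i=R_{i-1}\ltimes(Iu_i/y_i)$, and $R_{i-1}/I$ is a retract of $R_{i-1}$. With $g=1/P^{R_{i-1}}$, Lemma 1 gives
$$h\langle I\rangle_{R_{i-1}}=g|_{Y_i=0}-g,\qquad 1/P^{R_i}=g+\theta\,(g-g|_{Y_i=0}).$$
Hence $1/P^R$ is obtained from $1/P^{k[M]}$ by multiplying each $Y^\alpha$ by $(1+\theta)^{|\mathrm{supp}\,\alpha|}$.

By Lemma 2,
$$1/P^{k[M]}=(1/P^B)\prod_i(1+hY_i^\ell)^{-1}.$$
So a term $h^jY^\alpha$ of $1/P^B$ acquires, for each $i$, the factor
$$\frac{1+\theta}{1+hY_i^\ell}\quad\text{if }\alpha_i>0,\qquad\qquad \frac{1-\theta hY_i^\ell}{1+hY_i^\ell}\quad\text{if }\alpha_i=0 .$$
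Specializing gives (b). ∎

## 4. A module with transcendental series

In this section $k$ is any field. The combinatorial data will not depend on $k$.

### 4.1. The initial algebra

Give $\xi,\zeta$ degree $1$ and $\eta$ degree $2$. Put
$$\Sigma=k\langle\xi,\eta,\zeta\rangle/(\eta\xi-\xi\eta,\ \eta\zeta-\xi\zeta\xi,\ \xi\zeta\zeta).$$
The first two relations, read as rewriting rules, have no overlaps. They give normal forms $w(\xi,\zeta)\eta^j$. We have
$$\eta\cdot\xi^{i+1}\zeta\xi^i\zeta=\xi^{i+2}\zeta\xi^{i+1}\zeta .$$
So the ideal generated by $\xi\zeta\zeta$ contains all normal forms having a factor $\xi^{i+1}\zeta\xi^i\zeta$. Their span is closed under multiplication on both sides, so it equals that ideal.

A basis of $\Sigma$ therefore consists of the words $\xi^{i_1}\zeta\cdots\xi^{i_m}\zeta\,\xi^i\eta^j$ with $i_1\le\dots\le i_m$. Hence
$$H_\Sigma(z)=\frac1{(1-z)(1-z^2)}\prod_{i\ge1}\frac1{1-z^i}.$$
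The series
$$\Theta(z)=(1-2z-z^2)^2H_\Sigma(z)$$
is transcendental, because it grows faster than every power of $1/(1-z)$ as $z\to1^-$.

### 4.2. A linear presentation

Let $\Lambda_0$ be the lattice generated by $a_1,a_2,a_3,b_1,b_2,b_3$ with the single relation
$$a_1+a_2+a_3=b_1+b_2+b_3=:\delta .$$
Let $U_0$ be the $\Lambda_0$-graded algebra on the same six symbols with relations $a_ib_j+b_ja_i=0$. It is a skew tensor product of two free algebras, so it has global dimension $2$.

Record lattice degrees by $\tau^\lambda$. For a graded module $W$, let $\mathcal H(W)$ be its Hilbert series divided by that of the ring. Write $\equiv$ for equality modulo Laurent polynomials. For a map of finitely generated graded free modules, $\mathcal H(\ker)\equiv\mathcal H(\mathrm{coker})$.

**Lemma 4.** *There is a graded left $U_0$-module $W$ with $\mathcal H(W)\equiv\Theta(\tau^{2\delta})$ and a finite presentation with these properties.*

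- *Every relation has the form $a_ie+b_je'$ or $a_ie$, and every generator occurs in a relation.*
- *The degrees of the generators are among $0,\ a_3-b_3,\ b_j-a_i$, with $i,j\in\{1,2\}$.*
- *The degrees of the relations are among $a_3,\ a_3-b_3+a_i,\ b_j$, with $i,j\in\{1,2\}$.*

*Proof.* Put $\mathbf 0=a_1a_2a_3$ and $\mathbf 1=a_2a_1a_3$. Embed $k\langle\xi,\eta,\zeta\rangle$ in $k\langle a\rangle$ by
$$\xi\mapsto\mathbf{00},\qquad\zeta\mapsto\mathbf{11},\qquad\eta\mapsto\mathbf{0101}.$$
Embed it in $k\langle b\rangle$ in the same way. None of these three words is a prefix or suffix of another, so both algebras are free over the subalgebra on either side.

Form the bimodule $W'=k\langle a\rangle\otimes\Sigma\otimes k\langle b\rangle$, with tensor products over this subalgebra. It is $\Lambda_0$-graded, and $\mathcal H(W')=\Theta(\tau^{2\delta})$. It has one generator $e$ and six relations:
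$$\xi e=e\xi,\quad \eta e=e\eta,\quad\zeta e=e\zeta,\quad \eta\xi e=e\xi\eta,\quad\eta\zeta e=e\xi\zeta\xi,\quad\xi\zeta\zeta e=0 .$$
Each of the first five reads $a_{i_1}\cdots a_{i_d}\,e=e\,b_{j_1}\cdots b_{j_d}$. Replace it by the chain
$$a_{i_m}e_m=e_{m-1}b_{j_m}\qquad(1\le m\le d),$$
with $e_0=e_d=e$ and new generators $e_1,\dots,e_{d-1}$. Treat the sixth in the same way, with $j_m=i_m$ and $e_0=0$. Each block of three letters has degree $\delta$, so the degrees are as listed.

This replacement does not change the module of syzygies. Indeed, let $f_m\in k\langle a\rangle\otimes k\langle b\rangle^{\mathrm{op}}$ be the coefficient of the $m$th relation of a chain in a syzygy. Comparing coefficients of the new generators gives
$$f_m(a_{i_m}\otimes1)=f_{m+1}(1\otimes b_{j_{m+1}}).$$
By induction $f_m$ is right divisible by $a_{i_1}\cdots a_{i_{m-1}}\otimes 1$. Cancelling, we get
$$f_m=f\cdot(a_{i_1}\cdots a_{i_{m-1}}\otimes b_{j_{m+1}}\cdots b_{j_d})$$
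for a unique $f$. The chain then contributes $f$ times the original relation. So $\mathcal H$ changes only by a Laurent polynomial.

Finally, let $W$ be the left $U_0$-module with the same generators and with relations $a_{i_m}e_m+b_{j_m}e_{m-1}$. For a word $u$ in the $a$'s, a word $v$ of length $j$ in the $b$'s, and any generator $e$, send
$$u\,e\,v\longmapsto(-1)^{j(j+1)/2}\,u\,v^{\mathrm{rev}}e .$$
This identifies the two free modules as graded vector spaces. It matches the monomial multiples of the relations up to sign. The two quotients thus have the same Hilbert series. ∎

### 4.3. A module supported on two convex sets

Let $T$ be the set of relations in Lemma 4. Write $|e|$ and $|r|$ for the degrees of generators and relations. Put
$$\Lambda=\Lambda_0\oplus\bigoplus_{r\in T}\mathbb Zc_r .$$
Call $a_i,b_j,c_r$ the *letters*. Let $\Lambda^+$ be the monoid they generate, and let $\deg:\Lambda\to\mathbb Z$ be $1$ on each letter. Define the $\Lambda$-graded commutative algebra
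$$S=k[a_1,a_2,a_3]/(a)^2\ \otimes\ k[b_1,b_2,b_3]/(b)^2\ \otimes\ \bigotimes_{r\in T}k[c_r]/(c_r^2).$$
Then $U=E(S)$ is obtained from $U_0$ by adjoining the $c_r$, each anticommuting with all other letters.

Define subsets of $\Lambda$, of degrees $1$ and $2$ respectively:
$$N_1=\{c_r+|e|: e\text{ occurs in }r\},$$
$$N_2=\{c_r+|r|:r\in T\}\ \cup\ \{c_r+c_{r'}+|e|: r\neq r',\ e\text{ occurs in both}\}.$$

*Each $N_i$ contains all lattice points of its convex hull.* Indeed, the $c$-parts of its points are vertices of a unit cube. So a lattice point of the hull is a convex combination of points with a single $c$-part. There are at most two such points, and if there are two, they differ by a primitive vector $a_i-b_j$.

Let $N$ be the $S$-module with basis $N_1\cup N_2$ in which a letter $x$ sends $v$ to $v+x$ if $v+x\in N_2$, and to zero otherwise. The sequence $0\to kN_2\to N\to kN_1\to0$ has connecting homomorphism
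$$\partial:U\otimes kN_2\to U\otimes kN_1,\qquad v'\mapsto\sum_{v+x=v'}x\otimes v .$$
Put $Z=\ker\partial$. The long exact sequence shows that $Z$ is a quotient of the $U$-module $\mathrm{Ext}_S(N,k)$. It also gives
$$\langle N\rangle_S\equiv(1+h)\,\mathcal H_h(Z),\tag{1}$$
where $\mathcal H_h(Z)$ is $\mathcal H(Z)$ with each $\tau^\lambda$ multiplied by $h^{\deg\lambda-2}$. All degrees occurring in $\mathcal H(Z)$ lie in $N_2+\Lambda^+$.

**Proposition 5.**

(a) *There are series $\mathcal H_\sigma$, with degrees in $\Lambda_0$, such that*
$$\mathcal H(Z)=\sum_{\sigma\subset T}\mathcal H_\sigma\prod_{r\in\sigma}\tau^{c_r},\qquad\sum_\sigma\mathcal H_\sigma\equiv\Theta(\tau^{2\delta}).$$

(b) *The algebra $E(S\ltimes N)$ is not finitely generated.*

*Proof.* (a) Both $S$ and $S\ltimes N$ are concentrated in $c_r$-degrees $0$ and $1$. Each is therefore a trivial extension of its part of $c_r$-degree $0$. By Lemma 1, their inverse Poincaré series have degree at most one in $\tau^{c_r}$. The difference of these series is $h\langle N\rangle_S$. The polynomial omitted in (1) is $\sum_{v\in N_1}\tau^v-h\sum_{v\in N_2}\tau^v$. Hence $\mathcal H(Z)$ has the stated form.

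Let $Z'$ be the part of $Z$ of $c$-degree $(1,\dots,1)$, regarded as a $\Lambda_0$-graded $U_0$-module. Since
$$\mathrm{Hilb}\,U=\mathrm{Hilb}\,U_0\cdot\prod_r(1-\tau^{c_r})^{-1},$$
we have $\mathcal H(Z')=\sum_\sigma\mathcal H_\sigma$.

Let $m_r\in U$ be the product of all $c$'s other than $c_r$, with signs chosen so that $m_rc_r$ is independent of $r$. In $c$-degree $(1,\dots,1)$, the target of $\partial$ is $U_0$-free on the elements $f_{r,e}=m_r\otimes(c_r+|e|)$. The source is also free. Up to sign, its basis elements map to:

- the relation $r$, written in the generators $f_{r,e}$;
- the differences $f_{r,e}-f_{r',e}$, where the minus sign comes from $c_rc_{r'}=-c_{r'}c_r$.

The cokernel is thus $W$. So $\mathcal H(Z')\equiv\mathcal H(W)\equiv\Theta(\tau^{2\delta})$.

(b) The module $Z'$ is a second syzygy over $U_0$, hence free. It has infinite rank, because $\mathcal H(Z')$ is not a Laurent polynomial. So $Z$, and therefore $\mathrm{Ext}_S(N,k)$, is not finitely generated over $U$.

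Grade $E(S\ltimes N)$ by the number of bar entries from $N$. Its part $E^0$ is $U$. If the algebra were finitely generated, $E^1$ would be a finitely generated $U$-bimodule.

Let $\mathcal C$ be the dual of the bar construction of $S$. Up to shift, $E^1=H(\mathcal C\otimes N^*\otimes\mathcal C)$. Augmenting the last factor gives a bimodule map $E^1\to\mathrm{Ext}_S(N,k)$, with trivial right action on the target. This is dual to the map on homology of
$$k\otimes^L_SN\to k\otimes^L_SN\otimes^L_Sk .$$
Since $S$ is commutative, the multiplication $k\otimes_S^Lk\to k$ splits that map. So $E^1$ surjects onto $\mathrm{Ext}_S(N,k)$, which would then be finitely generated over $U$. This is a contradiction. ∎

## 5. A code containing the module

### 5.1. Choices independent of $\ell$

Let $\mathcal S\subset\Lambda^+$ be the set of degrees of the nonzero monomials of $S$. The relation in $\Lambda_0$ has three terms on each side, so an element of $\mathcal S$ has a unique expression as a sum of letters. In particular, its summands in $\Lambda^+$ also lie in $\mathcal S$.

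For $\varphi\in\mathrm{Hom}(\Lambda,\mathbb Z)$, let $\varphi^-$ and $\varphi^+$ be its minimum and maximum on $N_1\cup N_2$. Call $\varphi$ *positive* if it is positive on every letter.

Let $\varphi_{ij}$ be $1$ on $a_i,b_j$ and $0$ on the other letters. Let $\varphi_r$ be the coefficient of $c_r$. These functionals generate $\mathrm{Hom}(\Lambda,\mathbb Z)$. They are all nonnegative at $\lambda$ exactly when $\lambda\in\Lambda^+$; to see this, write $\lambda$ so that its least $a$-coefficient is $0$. The set
$$\Phi_0=\{\deg\}\cup\{\deg+\varphi_{ij}\}\cup\{\deg+\varphi_r\}$$
consists of positive functionals and also generates.

Let $\mu_0$ be the maximum of $|\varphi|$ on $\mathcal S\cup N_1\cup N_2$ for $\varphi\in\Phi_0$. Express a basis of $\mathrm{Hom}(\Lambda,\mathbb Z)$ as integer combinations of $\Phi_0$. This yields a finite set $F\subset\Lambda$, containing $\mathcal S\cup N_1\cup N_2$, with the following property for every $\ell$.

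> **(F)** If each $\varphi\in\Phi_0$ takes on a class in $\Lambda/\ell\Lambda$ a value congruent to an integer in $[-2\mu_0,2\mu_0]$, then the class has a representative in $F$.

Next choose a finite set $\Phi\supset\Phi_0$ of positive functionals such that, for $\lambda\in F+F$:

1. if $\varphi(\lambda)\ge0$ for all $\varphi\in\Phi$, then $\lambda\in\Lambda^+$;
2. if $\deg\lambda=1$ and $\varphi(\lambda)\ge\varphi^-$ for all $\varphi\in\Phi$, then $\lambda\in N_1$;
3. if $\deg\lambda=2$ and $\varphi(\lambda)\le\varphi^+$ for all $\varphi\in\Phi$, then $\lambda\in N_2$.

Only finitely many $\lambda$ must be excluded. For property 1, use $\deg$ plus a large multiple of some $\varphi_{ij}$ or $\varphi_r$. For properties 2 and 3, separate $\lambda$ from the convex hull of $N_i$ by an integral functional, then add a large multiple of $\deg$.

Finally, let $\Psi$ consist of the $3\varphi_r$ and six further functionals that vanish on the $c$'s. Three take the values $3,3,0$, in some order, on the $a$'s, and $2$ on every $b$. The other three have $a$ and $b$ exchanged.

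Every $\psi\in\Psi$ maps $\mathcal S$ into $[0,5]$ and satisfies $\psi^+-\psi^-\le5$. For $3\varphi_r$ this is clear. For the others, the degrees listed in Lemma 4 give these bounds.

| Nonconstant triple | Values on $N_1\cup N_2$ lie in |
|---|---|
| $\psi(a)=(3,3,0)$ | $[-2,2]$ |
| $\psi(a)=(3,0,3)$ or $(0,3,3)$ | $[-1,4]$ |
| $\psi(b)=(3,3,0)$ | $[0,4]$ |
| $\psi(b)=(3,0,3)$ or $(0,3,3)$ | $[-2,3]$ |

Choose $\ell_0$ such that every $\ell\ge\ell_0$ satisfies
$$\ell>10\max_{\varphi\in\Phi,\ \lambda\in F}|\varphi(\lambda)|,\qquad \ell>5\lceil\ell/6\rceil+|T|+2 .\tag{2}$$
The first inequality turns the congruences between small integers below into equalities.

### 5.2. The code

Let $\ell\ge\ell_0$. Define $\iota:\Lambda\oplus\mathbb Z\to\mathbb Z^n$ by the following coordinate functions of $(\lambda,s)$:

- **Type I:** $\varphi(\lambda)+ms$, for $\varphi\in\Phi$ and each integer $m$ with $-\varphi^-\le m\le\ell-1-\varphi^+$.
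- **Type II:** $\varphi(\lambda)-\varphi^-s$, for $\varphi=\lceil\ell/6\rceil\psi+\deg$ and $\psi\in\Psi$.
- **Type III:** $(\ell-1)s$, $s$, and $\varphi_r(\lambda)$ for $r\in T$.

List every coordinate twice, except that $s$ is listed $n_0$ times and $\varphi_r$ is listed $n_r$ times, where
$$2\le n_0\le\ell+1,\qquad n_r\in\{2,3\}.\tag{3}$$
Since $\Phi$ generates the dual lattice, $\iota$ embeds $(\Lambda\oplus\mathbb Z)/\ell$ in $(\mathbb Z/\ell)^n$. Its image $\Gamma$ is a code, because every coordinate is repeated.

Write the associated algebra as $B=\bigoplus_{s=0}^{\ell-1}B_s$, with basis elements $[\lambda,s]$. The multiplicities (3) affect its grading but not its multiplication. The coordinates $s$ and $(\ell-1)s$ force $B_sB_{s'}=0$ when $s,s'\ne0$. Thus
$$B=B_0\ltimes(B_1\oplus\dots\oplus B_{\ell-1}).\tag{4}$$
By (2) and the choice of coordinates,
$$\iota(\lambda,0)\ \ (\lambda\in\mathcal S)\quad\text{and}\quad\iota(v,1)\ \ (v\in N_1\cup N_2)\quad\text{are vectors of digits.}\tag{5}$$

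**Proposition 6.** *The algebra $S$ is a retract of $B_0$. As a $B_0$-module, $B_1$ is the direct sum of $N$ and copies of $k$. Consequently $S\ltimes N$ is a retract of $B$.*

*Proof.* Consider a defining monomial $a_ia_{i'}$, $b_jb_{j'}$ or $c_r^2$ of $S$. Some $\psi\in\Psi$ equals $3$ on both factors, and the corresponding coordinate of type II has a carry. So $x\mapsto[x,0]$ defines a homomorphism $S\to B_0$. By (5), it is injective, with image spanned by the $[\lambda,0]$ for $\lambda\in\mathcal S$.

Suppose that $[\gamma,0][\gamma',0]=[\lambda,0]$ with $\lambda\in\mathcal S$. For each $\varphi\in\Phi$, the digits of $\varphi(\gamma)$ and $\varphi(\gamma')$ sum to $\varphi(\lambda)$. By (F) we may take $\gamma,\gamma'\in F$. By (2), the integers $\varphi(\gamma)$ and $\varphi(\gamma')$ then equal their digits. So $\gamma+\gamma'=\lambda$, and property 1 gives $\gamma,\gamma'\in\Lambda^+$. Hence $\gamma,\gamma'\in\mathcal S$. The other basis elements of $B_0$ therefore span an ideal, and $S$ is a retract.

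Now suppose that $[\gamma,0][\lambda,1]\ne0$ with $\gamma\not\equiv0\pmod\ell$. Fix $\varphi\in\Phi$, and let $d$ be the digit of $\varphi(\gamma)$. No coordinate of type I has a carry. So none of $\varphi(\lambda)+1,\dots,\varphi(\lambda)+d$ is congruent to $-m$ for an allowed $m$. The residues not of this form are exactly $\varphi^-+1,\dots,\varphi^+$. It follows that
$$d\le\varphi^+-\varphi^-,\quad\text{and if $d>0$, then $\varphi(\lambda)$ is congruent to an integer in }[\varphi^-,\varphi^+-d].\tag{6}$$

By the first assertion and (F), we may take $\gamma\in F$. By (2), $\varphi(\gamma)=d\geq0$ for every $\varphi\in\Phi$, so $\gamma$ is a nonzero element of $\Lambda^+$. Since every $\varphi\in\Phi$ is positive, $d>0$ in every case.

By the second assertion of (6), together with (F) and (2), we may take $\lambda\in F$ with
$$\varphi^-\le\varphi(\lambda),\qquad\varphi(\lambda+\gamma)\le\varphi^+\qquad\text{for all }\varphi\in\Phi .$$
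The case $\varphi=\deg$ shows that $\deg\lambda=1$ and that $\gamma$ is a letter. Properties 2 and 3 give $\lambda\in N_1$ and $\lambda+\gamma\in N_2$.

Conversely, all products of this form are nonzero by (5). This proves the statement about $B_1$. The last assertion follows from (4). ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem B.** Choose $\ell\ge\ell_0$ prime to $p$ and any multiplicities (3). Form $G$ as in Section 3. If $H_*(\Omega_G;\mathbb F_p)$ were finitely generated, then $E(B)$ would be too, by Proposition 3(a). So would its quotient $E(S\ltimes N)$, by Proposition 6. This contradicts Proposition 5(b). ∎

**Proof of Theorem A.** Let $\ell\ge\ell_0$ divide $p-1$. Form one group $G$ for each of the finitely many choices (3). Suppose that all their series $P_G$ are algebraic over $\mathbb Q(t)$. By Proposition 3(b), so are all the series $\mathrm{sp}(1/P^B)$.

*We first vary $n_0$.* Lemma 1 and (4) give
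$$\frac1{P^B}=\frac1{P^{B_0}}-h\sum_{s=1}^{\ell-1}\langle B_s\rangle_{B_0}.$$
Increasing $n_0$ by one leaves the specialization of the first term unchanged. It multiplies that of the $s$th summand by $\rho t^{2s}$. The $\ell$ rational functions $1,\rho t^2,\dots,\rho t^{2\ell-2}$ are distinct, and $n_0$ takes $\ell$ consecutive values. Inverting a Vandermonde matrix shows that each specialized summand is algebraic.

By Proposition 6 and Lemma 1, $\langle B_1\rangle_{B_0}$ differs by a polynomial from $\langle N\rangle_S$, where $\tau^\lambda$ is read as $Y^{\iota(\lambda,1)}$. By (1), $\mathrm{sp}(\mathcal H_h(Z))$ is therefore algebraic for $n_0=2$ and every choice of the $n_r$.

*We now vary the $n_r$.* Every element of $N_2$ is an element of $N_1$ plus a letter. So, if $\lambda\in N_2+\Lambda^+$, all coordinates of $\iota(\lambda,1)$ are strictly positive, except possibly the $\varphi_r(\lambda)$. Define
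$$\nu(\lambda)=2\cdot(\text{sum of the coordinates of types I and II of }\iota(\lambda,0))-\deg\lambda .$$
This is a positive functional, independent of the $n_r$. Let $\mathcal H_\sigma(t)$ be obtained from $\mathcal H_\sigma$ by $\tau^\lambda\mapsto t^{\nu(\lambda)}$. Proposition 5(a) gives
$$\mathrm{sp}(\mathcal H_h(Z))=g(t)\sum_{\sigma\subset T}\mathcal H_\sigma(t)\prod_{r\in\sigma}w_r,\qquad w_r=t^{\nu(c_r)}(\rho t^2)^{n_r},$$
for a nonzero rational function $g$.

The sum is affine in each $w_r$, and the $w_r$ independently take two distinct values in $\mathbb Q(t)$. By interpolation, every $\mathcal H_\sigma(t)$ is algebraic. But their sum differs from the transcendental series $\Theta(t^{2\nu(\delta)})$ by a Laurent polynomial. This is a contradiction.

Taking $\ell=p-1$ proves the theorem with $p_0=\ell_0$. Alternatively, fix $\ell=\ell_0$, so that $n$ is bounded. For all large primes $p\equiv1\pmod{\ell_0}$ we may then take $q=p$, which makes $V$ elementary abelian. ∎

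## 7. Proof of Theorem C

We use Clauwens's dg algebra [Cl]. For connected quandles, Nosaka [N2] relates it to $\Omega_G$ topologically. Our quandle is not connected, so we argue directly.

Put $k=\mathbb F_p$ and $m=|K|$. Let $G$ act on the right of $X=V\times K$ by affine maps of the first factor. Let $\varepsilon(x)\in G$ be the affine map by which $x$ acts on $X$.

Let $\mathcal A$ be generated by $kG$ in degree $0$ and symbols $[x]$ in degree $1$, with
$$[x]g=g[xg],\qquad d[x]=\varepsilon(x)-1 .$$
It has basis $g[x_1]\cdots[x_j]$. By the Leibniz rule, $k\otimes_{kG}\mathcal A$ is the rack complex of $X$.

The $G$-set $X$ has $m$ orbits, and the representative $(0,\kappa)$ has stabilizer $K$. Let $\pi_\chi\in kK$ be the primitive idempotents, indexed by the characters $\chi$ of $K$. Then $\mathcal A$ is obtained from $kG$ by freely adjoining, for each $\chi$, $m$ elements of $\pi_\chi\mathcal A\pi_\chi$. Their differentials are $(\chi(\kappa)-1)\pi_\chi$, for $\kappa\in K$.

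For $\chi=1$ these generators are all cycles. For $\chi\neq1$, change basis so that one generator $x_\chi$ has $dx_\chi=\pi_\chi$ and the others are cycles. Let $D$ be the dg subalgebra generated by $kG$ and the $x_\chi$. Let $P_D$ be the Poincaré series of its homology.

Multiplication by $x_\chi$ or $x_{\chi'}$ contracts $\pi_\chi D\pi_{\chi'}$, unless $\chi=\chi'=1$. As a complex, $\pi_1\mathcal A$ is a direct sum, over words of length $j\ge0$ in the cycle generators, of the $j$-fold shifts of
$$\pi_1D\pi_{\chi_1}\otimes\pi_{\chi_1}D\pi_{\chi_2}\otimes\dots\otimes\pi_{\chi_j}D .$$
So its homology has series $P_D/(1-mtP_D)$.

The rack complex is the direct sum of $k$ and $m$ copies of $\pi_1\mathcal A$ shifted by one. Therefore
$$\sum_j\dim H^R_j(X;k)\,t^j=\frac1{1-mtP_D(t)} .$$

Put $e=1-\pi_1$. The complex $D$ is the augmented bar complex of $(kGe,\ ekGe,\ ekG)$ relative to the semisimple algebra $ekK$. Thus
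$$H_j(D)=\mathrm{Tor}_{j-1}^{ekGe}(kGe,ekG)\qquad(j\ge2).$$
The module $\pi_1kG$ is the projective cover of $k$. Under this hypothesis, Benson's theorem [B1] identifies the displayed Tor group with $H_j(\Omega_G;k)$ for $j\ge2$. So $P_D-P_G$ is a polynomial, and Theorem A completes the proof. ∎
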